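\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\GW}{{\mathbb{GW}}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\bil}{{\mathsf B}}
\newcommand{\Der}{{\mathsf D}}
\newcommand{\RG}{R\Gamma}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Perf}{Perf}
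\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Pro-cdh Descent for Hermitian $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p:X'\to X$ be a proper morphism of finite-dimensional Noetherian
schemes which is an isomorphism outside a closed subscheme $Z$. We prove
that the Grothendieck--Witt groups of classical symmetric, alternating and
quadratic forms have a Mayer--Vietoris sequence for $p$, once $Z$ is
replaced by the system of its infinitesimal neighbourhoods. We do not
assume that $2$ is invertible.

For homotopy symmetric forms the same statement is false, already for a
plane curve over $\F_2$. We show that it holds when $X-Z$ is smooth. In
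that case the neighbourhood required in $L$-theory does not depend on the
degree.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic $K$-theory has no Mayer--Vietoris sequence for a resolution of
singularities, but it acquires one when the centre is replaced by all of
its infinitesimal neighbourhoods. This property is called pro-cdh descent.
After many special cases (see \cite{Morrow} for an account), it was proved
for all Noetherian schemes by Kerz, Strunk and Tamme \cite{KST}, who deduced
Weibel's conjecture from it. We determine here which versions of Hermitian
$K$-theory have the same property. The difficulty lies at the prime $2$, and
the answer depends on the notion of form.

Throughout, $X$ is a Noetherian scheme of finite Krull dimension,
$Z\subset X$ is the closed subscheme defined by an ideal sheaf $\sI$, and
$p:X'\to X$ is a proper morphism which is an isomorphism over $X-Z$. Let
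$Z_s$ be defined by $\sI^s$, and put $Z'_s=X'\times_XZ_s$. For a presheaf of
spectra $F$, we write $F(X,X',Z_s)$ for the total fibre of the square
\[
\begin{CD}
F(X) @>>> F(Z_s)\\
@VVV @VVV\\
F(X') @>>> F(Z'_s).
\end{CD}
\]
Its homotopy groups $F_i(X,X',Z_s)$ are the double relative groups. We say
that $F$ satisfies \emph{pro-descent} for $p$ if for all $i$ and $s$ the map
$F_i(X,X',Z_t)\to F_i(X,X',Z_s)$ is zero for $t\gg s$. This is equivalent to
the square being cartesian in the sense of pro-homotopy groups, and it gives
an exact sequence of pro-abelian groups
\[
\cdots\to F_i(X)\to F_i(X')\oplus\{F_i(Z_s)\}\to\{F_i(Z'_s)\}
\to F_{i-1}(X)\to\cdots.
\]

We use Hermitian $K$-theory as developed in \cite{I,II,III,IV}. Fix a line
bundle $\sL$ on $X$ and an integer $j$. For every $m\in\Z\cup\{\pm\infty\}$
and every Noetherian $X$-scheme $Y$, there is a Poincar\'e structure
$Q^{\ge m}_{\sL}$ on $\Perf(Y)$, which we recall in Section~4. Let
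$\GW^m(Y)$ and $\bL^m(Y)$ be the Karoubi-localizing Grothendieck--Witt and
$L$-theory spectra of $(\Perf(Y),\Sigma^jQ^{\ge m}_{\sL})$. For $Y$ affine,
$m=0$ and $j=0,2,4$, the connective cover of $\GW^m(Y)$ is the group
completion of the classical symmetric, alternating and quadratic forms
respectively (see \cite{HL}). The values $m=\infty$ and $m=-\infty$ give the
homotopy quadratic and homotopy symmetric forms, whose $L$-groups are
$4$-periodic. The choice of $m$ is immaterial when $2$ is invertible.

These theories satisfy Nisnevich descent by Calm\`es, Harpaz and Nardin
\cite{CHN}, and excision for smooth blow-ups by Hoyois and Land \cite{HL}.
Singular schemes over $\Z[1/2]$ were studied by Karoubi, Schlichting and
Weibel \cite{KSW}. For Milnor squares of rings, Ranicki
\cite[Chapter~6]{Ranicki} constructed a Mayer--Vietoris sequence in quadratic
$L$-theory and showed that there is none in symmetric $L$-theory. So when $2$
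is not invertible, Hermitian $K$-theory has an obstruction to descent which
does not come from $K$-theory. To our knowledge it has not been known whether
thickening removes this obstruction. Our first result says that it does,
provided $m\ne-\infty$.

\begin{thm}\label{thm:main}
For every $m\in\Z\cup\{\infty\}$, the theories $\GW^m$ and $\bL^m$ satisfy
pro-descent for $p$.
\end{thm}

The case of a finite morphism is an Artin--Rees theorem for the obstruction
to excision. It applies, for example, to the conductor of a finite
normalization.

\begin{cor}\label{cor:excision}
Let $A\to B$ be a finite homomorphism of finite-dimensional Noetherian
rings, and let $I\subset A$ be an ideal which maps isomorphically onto an
ideal of $B$. Then for all $i,m\in\Z$ the map
$\GW^m_i(A,B,I^t)\to\GW^m_i(A,B,I)$ is zero for $t\gg0$.
\end{cor}

The restriction on $m$ cannot be removed.

\begin{thm}\label{thm:failure}
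Let $A=\F_2[f,z]/(fz^2)$ and $B=A/(z^2)$. Take $X=\Spec A$, $X'=\Spec B$,
$Z=V(f)$, $\sL=\sO_X$ and $j=0$. Then neither $\bL^{-\infty}$ nor
$\GW^{-\infty}$ satisfies pro-descent for $X'\to X$.
\end{thm}

In this example $X$ is singular outside $Z$. When $X-Z$ is smooth, as happens
for a resolution of the singularities of a variety over a perfect field,
descent holds for all $m$ and takes a stronger form.

\begin{thm}\label{thm:smooth}
Assume that $X$ is of finite type over a regular Noetherian ring $k$ of
finite dimension, and that $X-Z$ is smooth over $k$. Let
$m\in\Z\cup\{\pm\infty\}$. Then for every $s$ there is a $t\ge s$ such that
\[
\bL^m_i(X,X',Z_t)\to\bL^m_i(X,X',Z_s)
\]
is zero for all $i\in\Z$ at once. Moreover, $\GW^m$ satisfies pro-descent
for $p$.
\end{thm}

Here is the plan of the proofs. Grothendieck--Witt theory is built from
$K$-theory, quadratic $L$-theory and normal $L$-theory. The first piece is
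covered by \cite{KST}. After recalling the foundations in Section~2, we show
in Section~3 by algebraic surgery that the third piece is controlled by the
tensor square of the linear part of the Poincar\'e structure. This idea
goes back to Weiss's theory of chain bundles \cite{Weiss}. Harpaz, Nikolaus
and Shah have announced a full description of normal $L$-theory by real
topological cyclic homology (see \cite{DMP}). We do not use their result, and
prove directly the weaker statement that we need. Sections~4 and~5 study the
tensor square under thickenings and under proper morphisms. Section~6 treats
quadratic $L$-theory by a Hermitian version of the method of Land and Tamme
\cite{LT}, and ends with the proofs of Theorems~\ref{thm:main}
and~\ref{thm:smooth}. Theorem~\ref{thm:failure} is proved in Section~7.

\section{Poincar\'e Categories and Towers}

This section collects the facts that we quote, and fixes our language for
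inverse systems. Categories are $\infty$-categories, $\hom$ denotes a mapping
spectrum, and tensor products are derived.

A \emph{Poincar\'e category} $\sC=(\sC,Q)$ is a small stable category with a
quadratic functor $Q:\sC^{\rm op}\to{\rm Sp}$ whose bilinear part has the form
$\bil(x,y)=\hom(x,Dy)$ for a duality $D$. There is a fibre sequence
\begin{equation}\label{eqn:linear}
\bil(x,x)_{hC_2}\to Q(x)\to\Lambda(x),
\end{equation}
in which the \emph{linear part} $\Lambda$ is an exact functor. We call $\sC$
\emph{quadratic} if $\Lambda=0$. Replacing $Q(x)$ by $\bil(x,x)_{hC_2}$ gives
a quadratic category $\sC^q$ and a Poincar\'e functor $\sC^q\to\sC$.

A Poincar\'e object is a pair $(x,q)$ with $q\in\Omega^\infty Q(x)$ whose
bilinear part $q_\sharp:x\to Dx$ is an equivalence. The group $L_0(\sC)$
consists of the Poincar\'e objects modulo those with a Lagrangian, and
$L_n(\sC,Q)=L_0(\sC,\Omega^nQ)$. These are the homotopy groups of a spectrum
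$L(\sC)$. We define normal $L$-theory by
$L^{\rm nor}(\sC)=\cofib(L(\sC^q)\to L(\sC))$.

Let $(x,q)$ be a Poincar\'e object, $y\to x$ a map, and $\eta$ a nullhomotopy
of $q|_y$. Put $y^\perp=\fib(x\simeq Dx\to Dy)$. The bilinear part of $\eta$
lifts $y\to x$ to $y^\perp$. \emph{Algebraic surgery} \cite[\S1.1]{III} uses
$\eta$ to descend $q|_{y^\perp}$ to a form $q'$ on $x'=\cofib(y\to y^\perp)$.
The pair $(x',q')$ is a Poincar\'e object with the same class in $L_0(\sC)$.
The linear part of $q'$ is the point of
\begin{equation}\label{eqn:surgery}
\Lambda(x')=\fib\bigl(\Lambda(y^\perp)\to\Lambda(y)\bigr)
\end{equation}
given by the linear parts of $q|_{y^\perp}$ and of $\eta$.

Let $\Met(\sC)$ be the category of arrows $w\to x$, with quadratic functor
$\fib(Q(x)\to Q(w))$. Let $\Span(\sC)$ be the category of diagrams
$x\leftarrow w\to y$, with quadratic functor $Q(x)\times_{Q(w)}Q(y)$. Both are
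Poincar\'e categories. We write $\bK$ for nonconnective $K$-theory, and
$\GW$ and $\bL$ for the Karoubi-localizing theories of \cite{IV}. We use the
following results.

\begin{enumerate}
\item[(H1)] The functors $L$ and $\bL$ carry any pullback square of
$\Met(\sC)\to\sC$ or of $\Span(\sC)\to\sC\times\sC$ to a cartesian square.
They invert the functor $\sC\to\Span(\sC)$ of constant diagrams. They vanish
on categories with a Lagrangian, that is, a stable subcategory $\sA$ with
$Q|_{\sA}=0$ such that each object is an extension of an object of $D\sA$ by
one of $\sA$. In particular they vanish on $\Met(\sC)$. This is additivity
and bordism invariance \cite{II,IV}.

\item[(H2)] The functor $\bL$ is invariant under idempotent completion. If
$\sC$ is quadratic and $\sA\subset\sC$ is a stable subcategory closed under
$D$, then $\sC/\sA$ is quadratic and $\bL(\sA)\to\bL(\sC)\to\bL(\sC/\sA)$ is a
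fibre sequence \cite{II,IV}.

\item[(H3)] There is a natural fibre sequence $\bK_{hC_2}\to\GW\to\bL$. For
idempotent complete $\sC$, the cofibre of $L(\sC)\to\bL(\sC)$ is naturally
$(\tau_{<0}\bK(\sC))^{tC_2}$ \cite{IV}. Hence $L^{\rm nor}(\sC)$ is also the
cofibre of $\bL(\sC^q)\to\bL(\sC)$.

\item[(H4)] Let $E$ be a connective ring spectrum, and give $\Perf(E)$ a
quadratic Poincar\'e structure with $DE\simeq E$. Then
$\Perf(E)\to\Perf(\pi_0E)$ is an equivalence on $L$, for the induced quadratic
structure on the target. This is the algebraic $\pi$-$\pi$ theorem
\cite[\S1.2]{III}. It is also an equivalence on $\bL$, by (H3) and the
equality of the negative $K$-groups \cite[Theorem~9.53]{BGT}.
\end{enumerate}

A tower of spectra $\{F_s\}$ is \emph{pro-zero} if for all $i$ and $s$ there
is a $t$ such that $\pi_iF_t\to\pi_iF_s$ is zero. It is \emph{uniformly
pro-zero} if $t$ can be chosen independently of $i$. A tower in any stable
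category is \emph{null} if for each $s$ some transition map $F_t\to F_s$ is
nullhomotopic. A map of towers is a \emph{pro-equivalence} if its fibre is
null, or equivalently if it is invertible in the pro-category. Every functor
preserves pro-equivalences.

Let $A$ be a ring and $f\in A$. An object of the derived category $\Der(A)$,
or of its equivariant version $\Der(A)^{BC_2}$, is \emph{$f$-nilpotent} if
multiplication by a power of $f$ is nullhomotopic on it. An
\emph{$f$-isogeny} is a map with $f$-nilpotent fibre. Equivalently, it is a
map which has a homotopy inverse up to a power of $f$.

\begin{lem}\label{lem:towers}
\begin{enumerate}
\item The pro-zero, uniformly pro-zero and null towers, and the
$f$-nilpotent objects, are closed under shifts, extensions and retracts.
\item A tower in $\Der(A)$ or $\Der(A)^{BC_2}$ is null if it is pro-zero and
its homotopy groups lie in a fixed finite range. A bounded object is
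$f$-nilpotent if a power of $f$ kills its homotopy groups.
\item The truncation functors preserve $f$-isogenies. So does the functor
$\Der(A)\to\Der(A)^{BC_2}$, $M\mapsto M\otimes_AM$.
\end{enumerate}
\end{lem}

\begin{proof}
Given two composable maps of cofibre sequences, the first null on the third
terms and the second null on the first terms, the composite is null on the
middle terms. This and its analogue for exact sequences of groups give (1).
Part (2) follows by induction on the Postnikov tower. For (3), truncation
commutes with multiplication by $f$, and the tensor square carries
multiplication by $f$ to multiplication by $f^2$.
\end{proof}

\section{A Surgery Criterion for Normal $L$-theory}

We now reduce the descent problem for $L^{\rm nor}$ to a problem about tensor
products. Let $\sC$ be a Poincar\'e category, and let
$N=N_{\sC}\in{\rm Ind}(\sC)$ represent the linear part, so that
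$\Lambda(x)=\hom(x,N)$. The category of maps $z\to N$ with $z\in\sC$ is
filtered. Put
\[
\Theta(\sC)=\colim_{z\to N}\bil(Dz,Dz),\qquad
\Psi(\sC)=\colim_{z\to N}Q(Dz).
\]
These are natural for Poincar\'e functors, and $C_2$ acts on $\Theta(\sC)$.
For a ring, $\Theta$ is the geometric fixed point spectrum of real topological
Hochschild homology \cite{DMPR}, but we shall not need this. Since the
diagonal of a filtered category is cofinal,
\begin{equation}\label{eqn:theta}
\Theta(\sC)\simeq\colim_{z,z'\to N}\hom(Dz,z')\simeq\colim_{z\to N}\Lambda(Dz).
\end{equation}
Thus \eqref{eqn:linear} gives a natural fibre sequence
\begin{equation}\label{eqn:psi}
\Theta(\sC)_{hC_2}\to\Psi(\sC)\to\Theta(\sC).
\end{equation}
Both functors vanish on quadratic categories. Replacing $Q$ by $\Omega^nQ$
replaces $N$ by $\Omega^nN$ and $D$ by $\Omega^nD$. It therefore replaces the
spectra $\Theta$ and $\Psi$ by $\Omega^n\Theta$ and $\Omega^n\Psi$.

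For a Poincar\'e functor $\phi:\sC\to\sD$, put
$\Fib(\phi)=\sC\times_{\sD}\Met(\sD)$. By (H1) we have
$L(\Fib(\phi))\simeq\fib(L(\sC)\to L(\sD))$. Note also that
$\Fib(\phi)^q=\Fib(\phi^q)$, because the right side has the same bilinear
part and no linear part.

\begin{lem}\label{lem:fibre}
There is a natural $C_2$-equivariant equivalence
\[
\Theta(\Fib(\phi))\simeq\fib(\Theta(\sC)\to\Theta(\sD)).
\]
\end{lem}

\begin{proof}
We show that $\Theta$ carries the square defining $\sP=\Fib(\phi)$ to a
cartesian square, and that $\Theta(\Met(\sD))=0$. Both assertions can be
checked on underlying spectra.

An object of $\sP$ is a pair $u=(x,\,w\to\phi x)$. Put $a(u)=x$ and
$c(u)=\cofib(w\to\phi x)$. We have
$\Lambda_{\sP}(u)=\fib(\Lambda_{\sC}(x)\to\Lambda_{\sD}(w))$, and the dual of
$u$ is $(Dx,\,Dc(u)\to D\phi x)$. Hence
\begin{equation}\label{eqn:dual}
\Lambda_{\sP}(Du)=\fib\bigl(\Lambda_{\sC}(Da(u))\to\Lambda_{\sD}(Dc(u))\bigr).
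\end{equation}
The functors $a$ and $c$ have the left adjoints $x\mapsto(x,\,0\to\phi x)$
and $d\mapsto(0,\,\Omega d\to0)$. The restrictions of $\Lambda_{\sP}$ along
these are $\Lambda_{\sC}$ and $\Lambda_{\sD}$. So $a(N_{\sP})\simeq N_{\sC}$
and $c(N_{\sP})\simeq N_{\sD}$. By \eqref{eqn:theta} and \eqref{eqn:dual}, the
fibre of $\Theta(\sP)\to\Theta(\sC)$ is $\Omega\Theta(\sD)$. The functor
$\sP\to\Fib({\rm id}_{\sD})=\Met(\sD)$ commutes with $c$ and with its left
adjoint, so it induces an equivalence on these fibres. This proves the first
assertion.

The linear part of $\Met(\sD)$ is $\Lambda_{\sD}\circ c$, which is represented
by the arrow $0\to N_{\sD}$. The map $a\to c$ is an equivalence on this
object, so \eqref{eqn:dual} gives $\Theta(\Met(\sD))=0$.
\end{proof}

\begin{prop}\label{prop:surgery}
Let $\sC_2\to\sC_1\to\sC_0$ be Poincar\'e functors. Assume that the first is
zero on $\pi_n\Psi$ and the second is zero on $\pi_{n+1}\Theta$. Then the image
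of $L_n(\sC_2)$ in $L_n(\sC_0)$ is contained in the image of $L_n(\sC_0^q)$.
\end{prop}

\begin{proof}
After shifting $Q$ we may assume that $n=0$. We use the same letters for
objects and forms and for their images under the functors.

Let $(x,q)$ be a Poincar\'e object of $\sC_2$, with linear part
$\ell:x\to N$. The pullback of $q$ along $q_\sharp^{-1}:Dx\to x$ defines,
together with $\ell$, a class in $\pi_0\Psi(\sC_2)$. This class dies in the
filtered colimit $\pi_0\Psi(\sC_1)$. So in $\sC_1$ the map $\ell$ factors as
$x\xrightarrow{g}z\xrightarrow{\ell'}N$, in such a way that the restriction of
$q$ along
\[
y:=Dz\xrightarrow{Dg}Dx\xrightarrow{q_\sharp^{-1}}x
\]
has a nullhomotopy $\eta$. By the symmetry of $q_\sharp$, the map
$x\simeq Dx\to Dy=z$ is $g$. Hence $y^\perp=\fib(g)$.

There are now two nullhomotopies of $\ell|_y$. The first is the linear part
of $\eta$. For the second, take the nullhomotopy of $y\to x\to z$ given by the
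bilinear part of $\eta$, and compose it with $\ell'$. Let
$\varepsilon\in\pi_1\Lambda(y)$ be their difference. The second nullhomotopy
extends over $y^\perp=\fib(g)$. By \eqref{eqn:surgery}, the linear part of the
form obtained by surgery on $(y,\eta)$ is therefore, up to sign, the image of
$\varepsilon$ under the boundary map.

Since $y=Dz$, the element $\varepsilon$ defines a class in
$\pi_1\Theta(\sC_1)$ by \eqref{eqn:theta}, and this class dies in
$\pi_1\Theta(\sC_0)$. So in $\sC_0$ the map $\ell'$ factors as $z\to z_1\to N$,
in such a way that $\varepsilon$ restricts to zero on $y_1=Dz_1$. Repeat the
construction with $x\to z_1\to N$ and $\eta|_{y_1}$. Its two nullhomotopies
are the restrictions of the previous ones, so their difference is
$\varepsilon|_{y_1}=0$. Surgery on $(y_1,\eta|_{y_1})$ thus gives a Poincar\'e
object whose linear part is zero. By \eqref{eqn:linear}, it comes from a
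Poincar\'e object of $\sC_0^q$.
\end{proof}

\begin{cor}\label{cor:criterion}
Consider a tower of commutative squares of Poincar\'e categories. Let
$\Theta_s$ and $L^{\rm nor}_s$ be the total fibres of $\Theta$ and
$L^{\rm nor}$ on the $s$-th square. If $\{\Theta_s\}$ and
$\{(\Theta_s)_{hC_2}\}$ are pro-zero, then so is $\{L^{\rm nor}_s\}$. If they
are uniformly pro-zero, then so is $\{L^{\rm nor}_s\}$.
\end{cor}

\begin{proof}
Let $\sS_s$ be obtained from the $s$-th square by applying $\Fib$ in both
directions, and put $\sN_s=\Fib(\sS_s^q\to\sS_s)$. Then
$L(\sN_s)\simeq\Omega L^{\rm nor}_s$. Also $L(\sN_s^q)=0$, since
$\sN_s^q=\Met(\sS_s^q)$. By Lemma~\ref{lem:fibre} we have
$\Theta(\sN_s)\simeq\Omega\Theta_s$. So $\{\Theta(\sN_s)\}$ and, by
\eqref{eqn:psi}, $\{\Psi(\sN_s)\}$ are pro-zero, uniformly in the second case.
Now apply Proposition~\ref{prop:surgery} to the tower $\{\sN_s\}$.
\end{proof}

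\section{An Artin--Rees Theorem for the Linear Part}

In this section we compute $\Theta$ on a system of infinitesimal
neighbourhoods. We first recall the Poincar\'e structures from \cite{CHN} and
\cite[\S2]{HL}. For a Noetherian $X$-scheme $Y$, let $T_Y$ be the
quasi-coherent complex with
\[
\hom(P,T_Y)=\hom(P\otimes P,\sL_Y)^{tC_2}\qquad(P\in\Perf(Y)).
\]
The structure $Q^{\ge m}_{\sL}$ has bilinear part $\hom(P\otimes P',\sL_Y)$,
and its linear part is represented by $N_Y=\tau_{\ge m}T_Y$. So $N_Y=0$ for
$m=\infty$, while $Q^{\ge-\infty}_{\sL}(P)=\hom(P\otimes P,\sL_Y)^{hC_2}$. The
formation of $N_Y$ commutes with restriction to open subsets
\cite[\S2]{HL}. Hence
\[
\Theta(Y):=\Theta(\Perf(Y),Q^{\ge m}_{\sL})
=\RG(Y,N_Y\otimes N_Y\otimes\sL_Y^{-1})
\]
is a Zariski sheaf, on which $C_2$ acts by exchanging the two factors $N_Y$.

In this section and the next, $X=\Spec A$ is affine, $\sL$ is trivial and
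$m<\infty$. We regard $\Theta(Y)$ as an object of $\Der(A)^{BC_2}$.

For a ring $B$, define an exact functor $T:\Der(B)^{BC_2}\to\Der(B)$ by
$\hom(P,T(M))=\hom(P\otimes_BP,M)^{tC_2}$. We apply it only to complexes with
trivial action. The definition has two immediate consequences.

\begin{enumerate}
\item[(T1)] Multiplication by $b\in B$ on $T(M)$ is obtained by applying $T$
to multiplication by $b^2$ on $M$. For a module $M$ we have
$\pi_iT(M)=\widehat H^{-i}(C_2,M)$, which is $M/2M$ or the $2$-torsion
submodule of $M$.
\item[(T2)] If $Y$ is a $B$-scheme, then $\RG(Y,T_Y)=T(\RG(Y,\sO_Y))$.
\end{enumerate}

Let $f_1,\dots,f_r\in A$. Let $K_s$ be the Koszul algebra of $A$ on
$f_1^s,\dots,f_r^s$, and let $Y_s\subset Y$ be the closed subscheme defined by
these elements.

\begin{prop}\label{prop:AR}
For every Noetherian $A$-scheme $Y$, the map
$\Theta(Y)\otimes_AK_s\to\Theta(Y_s)$ is a pro-equivalence in
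$\Der(A)^{BC_2}$.
\end{prop}

\begin{proof}
We may let the exponents of the $f_i$ vary independently, since the diagonal
is cofinal, and treat one element at a time. So assume that $r=1$ and write
$f=f_1$. By Zariski descent we may assume that $Y=\Spec B$.

From now on $K_s$ denotes the Koszul algebra $B\oplus Be_s$ of $B$, with
$de_s=f^s$ and transition maps $e_{s+1}\mapsto fe_s$. Put $B_s=B/f^sB$,
$N=N_Y$ and $N_s=N_{Y_s}$. Choose $c$ such that $f^c$ kills the $f$-power
torsion of $B$, and let $\ov B$ be the quotient of $B$ by this torsion.

\smallskip
\emph{Step 1. The map $N\otimes_BK_s\to N_s$ is a pro-equivalence in
$\Der(B)$.}
The fibre of $N_s\to N_s\otimes_BK_s$ is the tower $\{N_s\}$ with its
transition maps multiplied by $f$. It is null, because $f^s$ is null on
$N_s$. So the action map $N_s\otimes_BK_s\to N_s$ is a pro-equivalence. It
remains to prove that $\{P_s\otimes_BK_s\}$ is null, where
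$P_s=\fib(N\to N_s)$.

For $s\ge c$, multiplication by $f^s$ identifies $\ov B$ with $f^sB$, and the
inclusion $f^{s+1}B\subset f^sB$ becomes multiplication by $f$. We have
$\tau_{\ge m}P_s=\tau_{\ge m}T(f^sB)$. By (T1), the map
$\tau_{\ge m}P_{3s}\to\tau_{\ge m}P_s$ is then $f^s$ times an equivalence. As
$f^s$ is null on $K_s$, the tower $\{\tau_{\ge m}P_s\otimes_BK_s\}$ is null.
This settles the case $m=-\infty$.

If $m\in\Z$, the only other homotopy group of $P_s$ is
\[
\pi_{m-1}P_s=\ker\bigl(\widehat H^{1-m}(C_2,f^sB)\to
\widehat H^{1-m}(C_2,B)\bigr).
\]
Give $H=\widehat H^{1-m}(C_2,\ov B)$ its ordinary $B$-module structure, for
which it is finitely generated. Composing with $B\to\ov B$, we see that
$\pi_{m-1}P_s$ is a subgroup of the $f^s$-torsion of $H$, and that the
transition maps are multiplication by $f$. A single power of $f$ kills all the
$f$-power torsion of $H$. So this tower is null too.

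\smallskip
\emph{Step 2. For any tower of $K_s$-modules $M_s$, the map
$M_s\otimes_BM_s\to M_s\otimes_{K_s}M_s$ is a pro-equivalence in
$\Der(B)^{BC_2}$.}
Put $R_s=\Z[x]/(x^s)$, so that $K_s\simeq B\otimes_{\Z[x]}R_s$ with
$x\mapsto f$. Let $E_s=R_s\otimes_{\Z[x]}R_s$, with the action exchanging the
factors, and let $I_s=\fib(E_s\to R_s)$. The fibre of our map is
$(M_s\otimes_BM_s)\otimes_{E_s}I_s$. The only homotopy group of $I_s$ is
$\pi_1I_s=(x^s)/(x^{2s})$, and $I_{2s}\to I_s$ is zero on it. So
$I_{2s}\to I_s$ is null as a map of equivariant $E_{2s}$-modules. The
transition map between the fibres factors through the tensor product of this
map with $M_{2s}\otimes_BM_{2s}$ over $E_{2s}$. Hence it is null.

\smallskip
\emph{Step 3. The map $N_s\otimes_{K_s}N_s\to N_s\otimes_{B_s}N_s$ is a
pro-equivalence in $\Der(B)^{BC_2}$.}
Let $K'_s$ be the quotient of the commutative differential graded algebra
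$K_s$ by its cycles of degree one. Then $K'_s\to B_s$ is a quasi-isomorphism.
By the choice of $c$, the map $K_{s+c}\to K_s$ factors through $K'_{s+c}$.
This gives algebra maps $K_{s+c}\to K'_{s+c}\to K_s\to K'_s$ over
$B_{s+c}\to B_s$, in which the composite of two consecutive maps is a
transition map. The middle one induces the required inverse
$N_{s+c}\otimes_{B_{s+c}}N_{s+c}\to N_s\otimes_{K_s}N_s$.

\smallskip
The map of the proposition is the composite
\[
(N\otimes_BK_s)\otimes_{K_s}(N\otimes_BK_s)\to N_s\otimes_{K_s}N_s
\to N_s\otimes_{B_s}N_s.
\]
By Step 2, the first arrow is pro-equivalent to the tensor square over $B$ of
the map in Step 1. So both arrows are pro-equivalences.
\end{proof}

\section{The Linear Part and Proper Morphisms}

We keep the conventions of Section~4, and compare $\Theta(X)$ with
$\Theta(X')$. This is the point at which finite $m$ and $m=-\infty$ behave
differently. The smoothness hypothesis of Theorem~\ref{thm:smooth} enters
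through the following lemma.

\begin{lem}\label{lem:diagonal}
Let $k$ be a regular Noetherian ring of finite dimension, and let $B$ be a
$k$-algebra of finite type. Let $f\in B$ be such that $B[1/f]$ is smooth over
$k$. Then there is a $c$ with the following property. For every
$M\in\Der(B)$, multiplication by $f^c$ on $M$ factors through an object of the
thick subcategory generated by $B\otimes_kM$.
\end{lem}

\begin{proof}
The derived ring $B^e=B\otimes_kB$ is Noetherian and bounded, and $B$ is an
almost perfect $B^e$-module. Write $f$ also for $f\otimes1$. Since $B[1/f]$ is
smooth, it is perfect over $B^e[1/f]$. Choose a map $P\to B$ from a perfect
$B^e$-module, with cofibre so highly connected that $P[1/f]\to B[1/f]$ has a
section. Homotopy classes of maps from an almost perfect module to a bounded
one commute with inverting $f$. So some $f^c:B\to B$ factors through $P$. Now
tensor this factorization of bimodules with $M$ over $B$.
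\end{proof}

\begin{prop}\label{prop:proper}
Let $f\in A$ be such that $p$ is an isomorphism over $\Spec A[1/f]$, and put
$C=\fib(\Theta(X)\to\Theta(X'))$.
\begin{enumerate}
\item If $m\in\Z$, then $C$ is bounded below, and each $\pi_iC$ is killed by a
power of $f$.
\item Suppose that $A$ is of finite type over a regular Noetherian ring $k$ of
finite dimension, and that $A[1/f]$ is smooth over $k$. Then $C$ is
$f$-nilpotent in $\Der(A)^{BC_2}$, for every $m\in\Z\cup\{-\infty\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $N'=N_{X'}$ and $\RG=\RG(X',-)$. Since $\RG$ has finite cohomological
dimension, $C$ is bounded below when $m\in\Z$. The map
$\Theta(X)\to\Theta(X')$ factors as
\begin{equation}\label{eqn:factor}
N_X\otimes_AN_X\to\RG(N')\otimes_A\RG(N')\to\RG(N'\otimes N').
\end{equation}

We first show that $N_X\to\RG(N')$ is an $f$-isogeny. The fibre of
$A\to\RG(\sO_{X'})$ is bounded, and its homotopy groups are finitely generated
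and supported on $V(f)$. So it is $f$-nilpotent. By (T1) and (T2), the map
$T_X\to\RG(T_{X'})$ is an $f$-isogeny. This is the claim for $m=-\infty$.

For $m\in\Z$, truncation shows that
$N_X\to\tau_{\ge m}\RG(T_{X'})=\tau_{\ge m}\RG(N')$ is an $f$-isogeny. The
complex $\tau_{<m}\RG(N')$ is bounded. Its homotopy groups have finite
filtrations by subquotients of the groups $H^a(X',\pi_iN')$ with $a>0$. By
(T1), $\pi_iN'$ is zero or is the kernel or cokernel of $2$ on $\sO_{X'}$, with
$f$ acting as $f^2$. The higher cohomology of these coherent sheaves is killed
by a power of $f$. This proves the claim. By Lemma~\ref{lem:towers}(3), the
first arrow in \eqref{eqn:factor} is an $f$-isogeny.

For quasi-coherent complexes $M,M'$ on $X'$, put
\[
\Phi(M,M')=\fib\bigl(\RG(M)\otimes_A\RG(M')\to\RG(M\otimes M')\bigr).
\]
It remains to prove the two assertions for $\Phi(N',N')$ in place of $C$. The
functor $\Phi$ is symmetric and exact in each variable. So a cofibre sequence
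$M_1\to M\to M_2$ gives an equivariant filtration of $\Phi(M,M)$ with quotients
\begin{equation}\label{eqn:filtration}
\Phi(M_1,M_1),\qquad{\rm Ind}_1^{C_2}\Phi(M_1,M_2),\qquad\Phi(M_2,M_2).
\end{equation}
The scheme $X'$ is separated. Hence the \v Cech complex of a finite affine
cover builds $N'$ in finitely many steps from direct images of its
restrictions to affine open sets.

Let $U=\Spec B$ and $U'=\Spec B'$ be two such sets, and let
$U\cap U'=\Spec B''$. For $M\in\Der(B)$ and $M'\in\Der(B')$, which we identify
with their direct images on $X'$, we have
\[
\Phi(M,M')=(M\otimes_AM')\otimes_{B\otimes_AB'}J,\qquad
J=\fib(B\otimes_AB'\to B'').
\]
The ring $B''$ is a quotient of the Noetherian ring $\pi_0(B\otimes_AB')$. So
$J$ is connective, and its homotopy groups are finitely generated over that
ring. They vanish after inverting $f$, so each is killed by a power of $f$.
If $M$ and $M'$ are bounded below, only finitely many Postnikov layers of $J$
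contribute to a given homotopy group of $\Phi(M,M')$. This proves (1).

For (2), it suffices by \eqref{eqn:filtration} to show that, for all such $M$
and $M'$, the complex $\Phi(M,M')$ is $f$-nilpotent in $\Der(A)$ and
$\Phi(M,M)$ is $f$-nilpotent in $\Der(A)^{BC_2}$. The rings $B[1/f]$ and
$B'[1/f]$ are smooth over $k$. By Lemma~\ref{lem:diagonal} and
\eqref{eqn:filtration} again, we may assume that $M=B\otimes_kW$ and
$M'=B'\otimes_kW'$ with $W,W'\in\Der(k)$. Then
$\Phi(M,M')=J\otimes_kW\otimes_kW'$. So we must show that $J$ is $f$-nilpotent
as a complex of $A$-modules, equivariantly when $U=U'$.

Apply Lemma~\ref{lem:diagonal} to the ring $A$ and its modules $B$ and $B'$.
Multiplication by $f^c$ on them factors through complexes $F$ and $F'$ of
finite Tor-dimension over $A$, because $k$ has finite global dimension. Take
$F=F'$ if $U=U'$. Then multiplication by $f^{2c}$ on $B\otimes_AB'$ factors
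through the bounded complex $F\otimes_AF'$, equivariantly when $U=U'$. So
$f^{2c}$ is null on $\tau_{>n}(B\otimes_AB')=\tau_{>n}J$ for large $n$.
Finally, $\tau_{\le n}J$ is $f$-nilpotent by Lemma~\ref{lem:towers}(2).
\end{proof}

\section{Quadratic $L$-theory and Descent}

Here we prove that $\bL^\infty$ satisfies descent for $p$ without any
thickening, and then deduce the two descent theorems. The theory $\bL^\infty$
is also defined on quasi-compact and quasi-separated derived schemes, where it
satisfies Zariski descent \cite[\S2]{HL}. By (H4), it depends only on the
underlying classical scheme. All our statements are local on $X$, so we
continue to assume that $\sL$ is trivial.

For ordinary rings, and with suitable decorations, the next lemma is due to
Ranicki \cite[Chapter~6]{Ranicki}. Our proof follows the pattern of \cite{LT}.

\begin{lem}\label{lem:milnor}
Let $R=R_1\times_{R_{12}}R_2$ be a pullback of connective commutative ring
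spectra, with $\pi_0R_1\to\pi_0R_{12}$ surjective. Then $\bL^\infty$ carries
this square to a cartesian square.
\end{lem}

\begin{proof}
Let $\sP$ be the pullback of $\Span(\Perf R_{12})\to(\Perf R_{12})^2$ to
$\Perf R_1\times\Perf R_2$. It is a quadratic Poincar\'e category. We write
its objects as $(x_1,w,x_2)$, where the $R_{12}$-module $w$ maps to the base
changes of $x_1$ and $x_2$. By (H1), $\bL(\sP)$ is the pullback of
$\bL^\infty(R_1)$ and $\bL^\infty(R_2)$ over $\bL^\infty(R_{12})$.

The functor $\Perf R\to\sP$ sends $R$ to $e=(R_1,R_{12},R_2)$. It is fully
faithful because $\hom(e,e)=R$. Let $\sQ$ be the idempotent completion of
$\sP/\Perf R$. By (H2), we must show that $\bL(\sQ)=0$.

Put $a=(R_1,0,0)$ and $b=(0,0,R_2)$. Then $Da=(R_1,R_{12},0)$, and the objects
$a$, $b$, $Da$ generate $\sP$ as a thick subcategory. The cofibre sequence
$b\to e\to Da$ shows that $Da\simeq\Sigma b$ in $\sQ$. So $\sQ=\Perf(E)$, where
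$E$ is the endomorphism ring of the self-dual object $a\oplus Da$.

Mapping spectra in $\sQ$ are given by
\[
\hom_{\sQ}(u,v)=\cofib\bigl(\hom(e,v)\otimes_R\hom(u,e)\to\hom(u,v)\bigr).
\]
Put $I_i=\fib(R_i\to R_{12})$. In $\sP$ we have $\hom(a,e)=R_1$,
$\hom(b,e)=R_2$, $\hom(e,a)=I_1$ and $\hom(e,b)=I_2$, and there are no maps
between $a$ and $b$. Therefore
\begin{align*}
\hom_{\sQ}(a,a)&=\cofib(I_1\otimes_RR_1\to R_1),\\
\hom_{\sQ}(Da,Da)&=\cofib(I_2\otimes_RR_2\to R_2),\\
\hom_{\sQ}(Da,a)&=I_1\otimes_RR_2,\\
\hom_{\sQ}(a,Da)&=\Sigma^2(I_2\otimes_RR_1).
\end{align*}
Now $I_1$ is connective and $I_2$ is $(-1)$-connective. So $E$ is connective
and $\pi_0\hom_{\sQ}(a,Da)=0$. In $\Perf(\pi_0E)$ we thus have
$\hom(a,Da)=0$, and the thick subcategory generated by $a$ is a Lagrangian.
We conclude by (H4) and (H1).
\end{proof}

\begin{cor}\label{cor:closed}
Let $Y$ be a Noetherian scheme whose underlying set is the union of two closed
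subschemes $W$ and $V$. Then the map
\[
\fib\bigl(\bL^\infty(Y)\to\bL^\infty(V)\bigr)\to
\fib\bigl(\bL^\infty(W)\to\bL^\infty(W\cap V)\bigr)
\]
is an equivalence.
\end{cor}

\begin{proof}
We may assume that $Y$ is affine. A square-zero extension of a ring $S$ by a
module $J$ is a pullback $S\times_{S\oplus\Sigma J}S$. By
Lemma~\ref{lem:milnor} and (H4), $\bL^\infty$ is therefore invariant under
nilpotent thickenings. So we may assume that $Y$ is the scheme-theoretic union
of $W$ and $V$, and apply Lemma~\ref{lem:milnor} once more.
\end{proof}

The next lemma rests on the usual description of perfect complexes on a
derived blow-up, as in \cite[\S3]{KST}.

\begin{lem}\label{lem:two}
Let $Y$ be a Noetherian scheme and let $a,b\in\sO(Y)$. Let $V=V(a,b)$, and let
$\wt Y\subset\PP^1_Y$ be defined by $aT_1=bT_0$. Then $\bL^\infty$ carries the
square formed by $Y$, $\wt Y$, $V$ and $\PP^1_V$ to a cartesian square.
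\end{lem}

\begin{proof}
We may assume that $Y=\Spec R$. We may also replace the square by the derived
base change of the corresponding square over the polynomial ring $\Z[a,b]$.
The pullback functors $\Perf Y\to\Perf\wt Y$ and $\Perf V\to\Perf\PP^1_V$ are
then fully faithful. By (H2), it suffices to show that
\[
\Perf\wt Y/\Perf Y\to\Perf\PP^1_V/\Perf V
\]
is an equivalence after idempotent completion. Both sides are generated by
$\sO(1)$. Its endomorphism ring is, in each case, the cofibre of
\[
\RG(\sO(1))\otimes_{\RG(\sO)}\RG(\sO(-1))\to\RG(\sO).
\]
These cofibres commute with derived base change, so we may take $R=\Z[a,b]$.
On $\wt Y$ the displayed map is the inclusion of the ideal $(a,b)$ into $R$.
On $\PP^1_V$ it is $0\to\Z$. So both endomorphism rings are $\Z$.
\end{proof}

The reduction to ideals with two generators in the following proof is a device
from \cite{BS}.

\begin{prop}\label{prop:quadratic}
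We have $\bL^\infty(X,X',Z_s)=0$ for all $s\ge1$.
\end{prop}

\begin{proof}
For a Noetherian $X$-scheme $Y$, put $Y'=X'\times_XY$ and
$G(Y)=\bL^\infty(Y,Y',Z_s\times_XY)$. The presheaf $G$ satisfies Zariski
descent. It carries the squares of Lemma~\ref{lem:two} to cartesian squares,
because these are stable under base change.

By Raynaud--Gruson \cite[Tag~081T]{Stacks}, there is an ideal $J$ on $X$ with
$V(J)\subset Z$ as sets, such that the blow-up of $X$ along $J$ dominates $X'$.
We prove by induction on $r$ that $G(Y)=0$ whenever $J\sO_Y$ is locally
generated by at most $r$ elements.

Let $r=1$, and let $W\subset Y$ be the schematic closure of the preimage of
$X-Z$. Then $J\sO_W$ is invertible. So $W\to Y$ lifts to a map $W\to Y'$,
which is a closed immersion. Each of $Y$ and $Y'$ is the union of $W$ and the
preimage of $Z$. Applying Corollary~\ref{cor:closed} to both gives $G(Y)=0$.

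Let $r\ge2$. We may assume that $J\sO_Y$ has $r$ global generators, two of
which we call $a$ and $b$. On each of the schemes $V$, $\PP^1_V$ and $\wt Y$
of Lemma~\ref{lem:two}, the ideal $J$ is locally generated by at most $r-1$
elements. So $G$ vanishes on them, and hence on $Y$.
\end{proof}

\noindent
{\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:smooth}.}
We begin with $\bL^m$. The integer $j$ only shifts this spectrum, so take
$j=0$. By Zariski descent and Lemma~\ref{lem:towers}(1), we may assume that
$X=\Spec A$ and that $\sL$ is trivial. The case $m=\infty$ is
Proposition~\ref{prop:quadratic}. For the other $m$, that proposition and (H3)
identify $\bL^m(X,X',Z_s)$ with the total fibre of $L^{\rm nor}$.

Let $f_1,\dots,f_r$ generate $\sI$. We may replace the ideals $\sI^s$ by the
cofinal system $(f_1^s,\dots,f_r^s)$. Put $C=\fib(\Theta(X)\to\Theta(X'))$ and
$F_s=\fib(A\to K_s)$. By Proposition~\ref{prop:AR}, applied to $X$ and $X'$,
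the tower of total fibres of $\Theta$ is equivariantly pro-equivalent to
$\{C\otimes_AF_s\}$.

Suppose that $C'\in\Der(A)^{BC_2}$ is $f_i$-nilpotent for every $i$. Then
$\{C'\otimes_AF_s\}$ is null. For $r=1$ this tower is
$\cdots\to C'\xrightarrow{f_1}C'$, and the general case follows by tensoring
with one Koszul complex at a time.

Under the hypothesis of Theorem~\ref{thm:smooth}, we can take $C'=C$ by
Proposition~\ref{prop:proper}(2). So $\{C\otimes_AF_s\}$ and its homotopy
orbits are null. By Corollary~\ref{cor:criterion}, the tower
$\{\bL^m(X,X',Z_s)\}$ is uniformly pro-zero.

If instead $m\in\Z$ and $X$ is arbitrary, we can take $C'=\tau_{\le n}C$ for
any $n$, by Proposition~\ref{prop:proper}(1) and Lemma~\ref{lem:towers}(2).
Since $F_s$ is connective, the map $C\otimes_AF_s\to C'\otimes_AF_s$ is an
isomorphism on $\pi_i$ for $i\le n$, also after taking homotopy orbits. So
$\{C\otimes_AF_s\}$ and its homotopy orbits are pro-zero. By
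Corollary~\ref{cor:criterion}, so is $\{\bL^m(X,X',Z_s)\}$.

It remains to treat $\GW^m$, for any $j$. The tower $\{\bK(X,X',Z_s)\}$ is
pro-zero by \cite[Theorem~A]{KST}. It is bounded below independently of $s$,
since $\bK_i(Y)=0$ for $i<-\dim Y$ by \cite[Theorem~B]{KST}. The homotopy orbit
spectral sequence shows that its homotopy orbits are pro-zero. The fibre
sequence in (H3) finishes the proof.
\hfill$\square$

\section{Homotopy Symmetric Forms on a Singular Curve}

This section constructs the counterexample. Let
\[
A=\F_2[f,z]/(fz^2),\qquad B=A/(z^2),\qquad M=A/(z)=\F_2[f].
\]
The closed immersion $\Spec B\to\Spec A$ is an isomorphism outside $V(f)$. For
an $A$-algebra $R$ and an integer $n$, give $\Perf(R)$ the Poincar\'e structure
$Q_n(P)=\hom_R(P\otimes_RP,\Sigma^nR)^{hC_2}$. Write $W^n(R)$ for its
$L_0$-group. Shifting complexes gives natural isomorphisms
$W^n(R)\cong W^{n+4}(R)$.

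We shall detect elements by an analogue of the characteristic numbers of a
manifold. By (T1), the group $\pi_0(\Sigma^nT(M))=\widehat H^n(C_2,M)$ is
$M\cdot u^n$, where $u$ generates $H^1(C_2,\F_2)$ and $M$ acts through squares.
It is a free $M$-module with basis $u^n,\,fu^n$. Since $M$ is a principal
ideal domain, every complex over it is the sum of its shifted homotopy groups.
So we can fix $M$-linear maps $\lambda_0,\lambda_1:\Sigma^nT(M)\to M$ which
induce the two coordinate functions on $\pi_0$.

Let $R$ be $A$ or $B$, and let $(P,q)$ be a Poincar\'e object for $Q_n$.
Reducing the linear part of $q$ modulo $z$ gives an $R$-linear map
$P\to\Sigma^nT(M)$. Composing it with $\lambda_0$ and $\lambda_1$ gives maps
$v_0,v_1:P\to M$. The inverse of $q_\sharp$ is an element
$\Delta\in\pi_n(P\otimes_RP)$. Put
\[
\omega(P,q)=(v_0\otimes v_1)(\Delta)\in\Tor_n^R(M,M).
\]

\begin{lem}\label{lem:omega}
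This defines a homomorphism $\omega:W^n(R)\to\Tor^R_n(M,M)$ which is compatible
with $A\to B$. For $n\ge0$ we have $\Tor_n^B(M,M)=M$, and the image of
$\Tor_n^A(M,M)$ in it is $f^{\lfloor n/2\rfloor}M$.
\end{lem}

\begin{proof}
The invariant is additive and natural. If $y\to P$ is a Lagrangian, then $v_0$
and $v_1$ factor through $P/y\simeq Dy$. The image of $\Delta$ in
$\pi_n(Dy\otimes Dy)$ is the restriction of the bilinear form to $y$, which is
zero. So $\omega$ is well defined on $W^n(R)$.

The module $M$ has a free resolution over each of $A$ and $B$ with one
generator $e_i$ in each degree $i\ge0$. Over $B$ all the differentials are $z$.
Over $A$ they are $z,fz,z,fz,\dots$. The comparison map is
$e_i\mapsto f^{\lfloor i/2\rfloor}e_i$, and all the differentials vanish modulo
$z$.
\end{proof}

\begin{lem}\label{lem:element}
For all $n\ge2$ and $t\ge0$, there is a class $\alpha\in W^n(B)$ which vanishes
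in $W^n(B/f^{2t+1})$ and satisfies $\omega(\alpha)=f^t$.
\end{lem}

\begin{proof}
Let $w$ be the complex of free $B$-modules with basis $e_0,\dots,e_n$ and
$de_i=ze_{i-1}$. Let $\epsilon:w\to M$ send $e_0$ to $1$. The homotopy fixed
points of $\hom_B(w\otimes w,B)$ are computed by the complex
$\hom_B(w\otimes w,B)[[u]]$ with differential $d+u(1+\sigma)$. Here $u$ has
cohomological degree one and $\sigma$ exchanges the factors. Since
$de_0^*=ze_1^*$ and $z^2=0$, the element
\[
\gamma=u^n\,e_0^*\otimes e_0^*+u^{n-1}z\,e_1^*\otimes e_0^*
\]
is a cocycle of degree $n$. So it defines a class in $\pi_0Q_n(w)$. Its bilinear
part is the coefficient of $u^0$, which is zero because $n\ge2$. Modulo $z$, it
is the pullback along $\epsilon$ of the form $u^n$ on $M$.

The dual $w'=Dw$ is isomorphic to $w$, by $e_{n-i}^*\mapsto e_i$. So it also
carries a map $\epsilon$ and a form $\gamma$. On $P=w\oplus w'$, let $q$ be the
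sum of the hyperbolic form, the form $\gamma$ on $w$, and the form
$f^{2t+1}\gamma$ on $w'$. The bilinear part of $q$ is hyperbolic, so $(P,q)$ is
a Poincar\'e object. Let $\alpha$ be its class. Modulo $f^{2t+1}$, the summand
$w'$ is a Lagrangian. This gives the first assertion.

The hyperbolic form has no linear part. Moreover $f^{2t+1}u^n$ is $f^t$ times
the basis element $fu^n$, for the action through squares. Hence $v_0$ is
$\epsilon$ on $w$ and zero on $w'$, while $v_1$ is zero on $w$ and
$f^t\epsilon$ on $w'$. The component of $\Delta$ in
$w\otimes w'\cong w\otimes w$ is $\sum_ie_i\otimes e_{n-i}$. Its image in
$w\otimes_BM$ is $e_n\otimes1$, which maps to the generator of
$\Tor_n^B(M,M)$. So $\omega(\alpha)=f^t$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:failure}.}
Negative $K$-groups do not change under nilpotent thickenings. The reduced
scheme of $\Spec B$ is a line, and that of $\Spec A$ is a union of two lines
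meeting in one rational point. So $A$ and $B$ have no negative $K$-groups. By
(H3), $\bL_0^{-\infty}(R)=W^0(R)$ for $R=A,B$.

Fix $t\ge0$, and apply Lemma~\ref{lem:element} with $n=4t+4$. By periodicity
we obtain a class $\alpha_t\in\bL_0^{-\infty}(B)$ which vanishes over
$B/f^{2t+1}$. By Lemma~\ref{lem:omega}, it does not come from
$\bL^{-\infty}_0(A)$, since $f^t\notin f^{2t+2}M$.

The pair $(\alpha_t,0)$ lifts to $\pi_0$ of the pullback of $\bL^{-\infty}(B)$
and $\bL^{-\infty}(A/f^{2t+1})$ over $\bL^{-\infty}(B/f^{2t+1})$. Let
$\beta_t\in\bL^{-\infty}_{-1}(X,X',Z_{2t+1})$ be the boundary of a lift. If
$\beta_t$ vanished in $\bL^{-\infty}_{-1}(X,X',Z_1)$, then $\alpha_t$ would come
from $A$. So none of the maps
\[
\bL^{-\infty}_{-1}(X,X',Z_{2t+1})\to\bL^{-\infty}_{-1}(X,X',Z_1)
\]
is zero, and $\bL^{-\infty}$ does not satisfy pro-descent. We saw in Section~6
that $\bK_{hC_2}$ does. By (H3), $\GW^{-\infty}$ does not.
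\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector
affine Grassmannian}, Invent. Math. {\bf 209} (2017), 329--423.

\bibitem{BGT} A. Blumberg, D. Gepner and G. Tabuada, \emph{A universal
characterization of higher algebraic $K$-theory}, Geom. Topol. {\bf 17}
(2013), 733--838.

\bibitem{I} B. Calm\`es, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi,
D. Nardin, T. Nikolaus and W. Steimle, \emph{Hermitian $K$-theory for stable
$\infty$-categories I: Foundations}, arXiv:2009.07223.

\bibitem{II} \bysame, \emph{Hermitian $K$-theory for stable
$\infty$-categories II: Cobordism categories and additivity},
arXiv:2009.07224.

\bibitem{III} \bysame, \emph{Hermitian $K$-theory for stable
$\infty$-categories III: Grothendieck--Witt groups of rings},
arXiv:2009.07225.

\bibitem{IV} \bysame, \emph{Hermitian $K$-theory for stable
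$\infty$-categories IV: Karoubi--Grothendieck--Witt theory},
arXiv:2611.13248.

\bibitem{CHN} B. Calm\`es, Y. Harpaz and D. Nardin, \emph{A motivic spectrum
representing Hermitian $K$-theory}, arXiv:2402.14136.

\bibitem{DMP} E. Dotto, K. Moi and I. Patchkoria, \emph{On the geometric
fixed-points of real topological cyclic homology}, arXiv:2106.04891.

\bibitem{DMPR} E. Dotto, K. Moi, I. Patchkoria and S. Reeh, \emph{Real
topological Hochschild homology}, J. Eur. Math. Soc. {\bf 23} (2021), 63--152.

\bibitem{HL} M. Hoyois and M. Land, \emph{Grothendieck--Witt theory of derived
schemes}, arXiv:2508.08905.

\bibitem{KSW} M. Karoubi, M. Schlichting and C. Weibel,
\emph{Grothendieck--Witt groups of some singular schemes}, arXiv:2004.07779.

\bibitem{KST} M. Kerz, F. Strunk and G. Tamme, \emph{Algebraic $K$-theory and
descent for blow-ups}, Invent. Math. {\bf 211} (2018), 523--577.

\bibitem{LT} M. Land and G. Tamme, \emph{On the $K$-theory of pullbacks},
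Ann. of Math. {\bf 190} (2019), 877--930.

\bibitem{Morrow} M. Morrow, \emph{Pro cdh-descent for cyclic homology and
$K$-theory}, J. Inst. Math. Jussieu {\bf 15} (2016), 539--567.

\bibitem{Ranicki} A. Ranicki, \emph{Exact sequences in the algebraic theory of
surgery}, Mathematical Notes {\bf 26}, Princeton University Press, 1981.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem{Weiss} M. Weiss, \emph{Surgery and the generalized Kervaire
invariant, I, II}, Proc. London Math. Soc. {\bf 51} (1985), 146--192 and
193--230.

\end{thebibliography}

\end{document}
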